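\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A three-point proof of the gradient estimate]{A Three-Point Proof of the Local Gradient Estimate for $p$-harmonic Functions on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wang--Zhang gradient estimate for positive $p$-harmonic functions, $1<p<\infty$, under a lower Ricci curvature bound. The proof examines one maximum point of an explicit function of three points, using the first and second variation of arc length. It needs no Bochner formula, Sobolev inequality or iteration.
\end{abstract}

\maketitle

\section{Introduction}

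A lower bound on the Ricci curvature limits how fast a positive harmonic function can vary. The precise statement goes back to Cheng and Yau \cite{CY}.

\medskip
\emph{Theorem A (Cheng--Yau) If $M^n$ is complete and $\Ric\geq-(n-1)\kappa$ with $\kappa\geq0$, then every positive harmonic function $v$ on $B(o,R)$ satisfies $|\nabla v|/v\leq C_n(1+\sqrt\kappa R)/R$ on $B(o,R/2)$.}
\medskip

The classical proof applies the maximum principle to $|\nabla\log v|^2$ times a cut-off built from $r=d(o,\cdot)$. The second derivatives of $r$ enter only through $\Delta r$, which the Ricci curvature bounds from above.

Kotschwar and Ni \cite{KN} carried this argument over to $p$-harmonic functions. When $p\neq2$ the linearized operator singles out the direction $\nu$ of $\nabla v$, and $\Delta r$ is replaced by $\Delta r+(p-2)D^2r(\nu,\nu)$. To control this quantity they assumed a lower bound on the sectional curvature. Wang and Zhang \cite{WZ} then showed that a Ricci bound is enough, and it is their theorem that we prove here.

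\begin{thm}[Wang--Zhang]\label{main}
Let $1<p<\infty$ and $\kappa\geq0$, and let $(M^n,g)$ be complete with $\Ric\geq-(n-1)\kappa$. Every positive $p$-harmonic function $v$ on a ball $B(o,R)\subset M$ satisfies
\[
\frac{|\nabla v|}{v}\leq C_{p,n}\,\frac{1+\sqrt\kappa R}{R}\quad\mbox{on}\quad B(o,R/2),
\]
where $C_{p,n}$ depends only on $p$ and $n$.
\end{thm}

The proof in \cite{WZ} combines a Bochner formula for the linearized operator, Saloff-Coste's Sobolev inequality, an integral estimate with a large exponent, and Moser iteration. Later extensions such as \cite{HHW} also iterate, and the recent maximum principle argument of Liu \cite{Liu} on manifolds with boundary takes Theorem \ref{main} as an input. We are not aware of an earlier pointwise proof for $p\ne2$.

Our proof, given in section two, does not differentiate the equation. For a suitable multiple $u$ of $-\log v$ and an explicit polynomial $G$, we maximize
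\[
u(x)-u(y)-G\bigl(d(z,x),d(z,y),d(z,o)\bigr)
\]
over $x$, $y$ and $z$. The equation is used only at $x$ and $y$, while the cut-off acts only on $z$. We are therefore free to move $z$ equally in all $n$ directions, whatever the value of $p$, and then only the trace of $D^2r$ appears. The sole external inputs are the variation formulas for arc length and the qualitative regularity of $p$-harmonic functions, which \cite{WZ} uses as well.

Several ingredients are borrowed. Doubling the variables, with a localizing term and a modulus that is strictly concave near zero, is the method of Ishii and Lions \cite{IL}; its probabilistic counterpart is coupling, see Cranston \cite{Cr}. Closest to our computation are the two-point estimates of Andrews--Clutterbuck \cite{AC} and Andrews--Xiong \cite{AX}, which are global results for isotropic equations under Ricci bounds. In particular, \cite{AX} uses weighted parallel fields in the second variation, as we do in Lemma \ref{var}. Replacing distances by smooth upper bounds is Calabi's device \cite{Ca}, and the point selection at the end of the proof is standard. What appears to be new is the free third point carrying the cut-off.

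As in \cite{WZ}, integrating the estimate along minimizing geodesics from $o$ gives a Harnack inequality.

\begin{thm}[Wang--Zhang]
In the setting of Theorem \ref{main},
\[
\sup_{B(o,R/2)}v\leq e^{C_{p,n}(1+\sqrt\kappa R)}\inf_{B(o,R/2)}v.
\]
\end{thm}

For $\kappa=0$ this inequality and the resulting Liouville theorem were obtained earlier by Rigoli, Salvatori and Vignati \cite{RSV}.

Our argument yields $C_{p,n}=c\,n\,(p/(p-1))^3$ with an absolute constant $c$. This is linear in $n$ and bounded as $p\to\infty$. Like \cite{WZ}, we do not obtain a bound for $(p-1)|\nabla\log v|$ that is uniform as $p\to1$, which \cite{KN} provides under the sectional curvature hypothesis.

\section{The gradient estimate for positive $p$-harmonic functions}

A function $v\in W^{1,p}_{loc}$ is called $p$-harmonic if it is a weak solution of $\mathrm{div}(|\nabla v|^{p-2}\nabla v)=0$. Such a function is $C^1$, and it is smooth on the open set $\{\nabla v\neq0\}$; this follows from the local $C^{1,\alpha}$ regularity in \cite{T} and Schauder theory. No quantitative form of these facts will be used.

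At a noncritical point of a smooth function $w$, put $\nu=\nabla w/|\nabla w|$ and $w_{\nu\nu}=D^2w(\nu,\nu)$. Let $\Delta^\perp w=\Delta w-w_{\nu\nu}$ be the trace of $D^2w$ on $\nu^\perp$. At such points the equation reads $\Delta^\perp v+(p-1)v_{\nu\nu}=0$. If $v=e^{-Lu}$ with a constant $L>0$, then $D^2v=Lv\,(L\,du\otimes du-D^2u)$, and so
\begin{equation}\label{equ}
\Delta^\perp u=(p-1)\bigl(L|\nabla u|^2-u_{\nu\nu}\bigr)\quad\mbox{on}\quad\{\nabla u\neq0\}.
\end{equation}

We first record the second variation formula in the form we need. Let $\gamma:[0,\ell]\to M$, $\ell>0$, be a unit speed geodesic from $z$ to $x$, and let $e_1,\dots,e_n$ be an orthonormal basis of $T_zM$. Denote by $E_i$ the parallel field along $\gamma$ with $E_i(0)=e_i-\langle e_i,\gamma'(0)\rangle\gamma'(0)$. At each point of $\gamma$ the $E_i$ are the projections of an orthonormal basis to $(\gamma')^\perp$. Hence, for any bilinear form $Q$,
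\begin{equation}\label{trace}
\sum_{i=1}^nQ(E_i,E_i)=\mbox{the trace of $Q$ on }(\gamma')^\perp.
\end{equation}

\begin{lem}\label{var}
Suppose $\Ric\geq-(n-1)$, and fix a weight $\alpha\geq0$. There are smooth functions $\ell_i(\eps)$, defined near $\eps=0$, such that $\ell_i(0)=\ell$,
\[
d\bigl(\exp_z(\eps e_i),\,\exp_x(\eps\alpha E_i(\ell))\bigr)\leq\ell_i(\eps),
\]
and
\[
\sum_i\ell_i'(0)^2=1,\qquad
\sum_i\ell_i''(0)\leq(n-1)\Bigl(\frac{(\alpha-1)^2}{\ell}+\ell\max\{1,\alpha^2\}\Bigr).
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{var}:} For $0\le\tau\le\ell$ set
\[
\phi(\tau)=1+(\alpha-1)\tau/\ell,\qquad
V_i=\phi E_i+(1-\tau/\ell)\langle e_i,\gamma'(0)\rangle\gamma'.
\]
Let $\ell_i(\eps)$ be the length of the curve $\tau\mapsto\exp_{\gamma(\tau)}(\eps V_i(\tau))$, which joins the two points in question. The first variation formula gives $\ell_i'(0)=-\langle e_i,\gamma'(0)\rangle$. The endpoints move along geodesics, so the second variation formula has no boundary term. By (\ref{trace}) it gives
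\[
\sum_i\ell_i''(0)=\int_0^\ell\bigl((n-1)(\phi')^2-\phi^2\,\Ric(\gamma',\gamma')\bigr)\,d\tau.
\]
Since $\phi'=(\alpha-1)/\ell$ and $\phi^2\leq\max\{1,\alpha^2\}$, the lemma follows. $\Box$

\medskip

Next we prove the estimate at unit scale, at a point where the gradient is nearly maximal. Throughout, $c$ denotes a positive absolute constant which may change from one occurrence to the next, and
\[
A=2+\frac4{p-1}.
\]

\begin{lem}\label{unit}
Let $M^n$ be complete with $\Ric\geq-(n-1)$, and let $v$ be positive and $p$-harmonic in a neighborhood of $\overline B(o,2)$. Put $L=2|\nabla\log v|(o)$. If $|\nabla\log v|\leq L$ on $\overline B(o,2)$, then $L\leq cnA^3$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{unit}:} We may assume $L>0$. The function $u=-L^{-1}\log v$ satisfies (\ref{equ}), with $|\nabla u|\leq1$ on $\overline B(o,2)$ and $|\nabla u|(o)=1/2$. Define
\[
h(\sigma)=\frac\sigma3-A\sigma^2+4A^2\sigma^3,\qquad
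G(s,t,r)=h(s+t)+(s+t)r^2+2(s^2+t^2).
\]
Then $h(0)=0$, $h(1)\geq1$ and $h'(\sigma)=\frac14+\frac1{12}(1-12A\sigma)^2\geq\frac14$. For $s,t\geq0$ it follows that
\begin{equation}\label{Gs}
G_s=h'+r^2+4s\geq\tfrac14,\qquad G_t=h'+r^2+4t\geq\tfrac14.
\end{equation}
Write $s=d(z,x)$, $t=d(z,y)$, $r=d(z,o)$, and consider
\[
\Phi(x,y,z)=u(x)-u(y)-G(s,t,r)
\]
on the compact set $\{s+t\leq1,\ r\leq1\}\subset M\times M\times M$.

Minimizing geodesics from $z$ to $x$ and to $y$ stay in $\overline B(o,2)$, so $u(x)-u(y)\leq s+t$. Thus $\Phi\leq0$ if $r=1$ or if $s+t\in\{0,1\}$. On the other hand, for $y=z=o$ and $x=\exp_o(2\eps\nabla u(o))$ we have $\Phi=\eps/2-\eps/3+o(\eps)$, which is positive for small $\eps>0$. So $\Phi$ attains its maximum at a point with
\[
0<s+t<1,\qquad r<1.
\]
From now on $(x,y,z)$ is this point and $s,t,r$ are the corresponding distances. Derivatives of $G$ and $h$ are evaluated at $(s,t,r)$ and $s+t$.

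The function $G$ is nondecreasing in $s$, $t$ and $r^2$. When we move the three points, we may therefore replace $s$, $t$ and $r^2$ by upper bounds that are exact at the initial position, and the resulting function still has a local maximum there. We do this in each of the three steps below, so cut loci play no role.

\medskip
\emph{Step 1: moving $z$.} If $t>0$, move $z$ a distance $\eps\geq0$ along a minimizing geodesic toward $y$. The distances become at most $s+\eps$, $t-\eps$ and $r+\eps$. Hence
\[
0\leq G_s-G_t+G_r=4(s-t)+2r(s+t)\leq6s-2t.
\]
So $t\leq3s$, which also holds if $t=0$. Moving $z$ toward $x$ gives $s\leq3t$ in the same way. Since $s+t>0$, we conclude that
\begin{equation}\label{comp}
s>0,\qquad0<t\leq3s,\qquad h''=-2A+24A^2(s+t)\leq-2A+96A^2s.
\end{equation}

\medskip
\emph{Step 2: moving $x$ or $y$.} Let $\gamma$ and $\tilde\gamma$ be unit speed minimizing geodesics from $z$ to $x$ and from $z$ to $y$, extended past their endpoints. For $\xi\in T_xM$, the first variation formula gives $d(z,\exp_x(\eps\xi))\leq s+\eps\langle\xi,\gamma'(s)\rangle+O(\eps^2)$, and similarly at $y$. Maximality forces
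\begin{equation}\label{grad}
\nabla u(x)=G_s\,\gamma'(s),\qquad\nabla u(y)=-G_t\,\tilde\gamma'(t).
\end{equation}
By (\ref{Gs}) these vectors are nonzero, so $u$ is smooth and satisfies (\ref{equ}) near $x$ and $y$. Both $u(\gamma(s+\eps))-G(s+\eps,t,r)$ and $-u(\tilde\gamma(t+\eps))-G(s,t+\eps,r)$ have a local maximum at $\eps=0$. As $G_{ss}=G_{tt}=h''+4$, we obtain from (\ref{comp}) and the choice of $A$ that
\begin{equation}\label{nunu}
\max\{u_{\nu\nu}(x),\,-u_{\nu\nu}(y)\}\leq h''+4\leq-\frac8{p-1}+96A^2s.
\end{equation}

Now set $\alpha=1+40s\in[1,41]$. By (\ref{Gs}) and (\ref{comp}),
\[
\alpha G_s-G_t=4(s-t)+40sG_s\geq2s,\qquad\alpha G_s+G_t\geq\tfrac12,
\]
and so $\alpha^2G_s^2-G_t^2\geq s$. Inserting (\ref{grad}) and (\ref{nunu}) into (\ref{equ}), we find
\begin{align}
\alpha^2\Delta^\perp u(x)-\Delta^\perp u(y)
&\geq(p-1)Ls+(\alpha^2+1)\bigl(8-96(p-1)A^2s\bigr)\notag\\
&\geq16+(p-1)(L-cA^2)s.\label{lower}
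\end{align}

\medskip
\emph{Step 3: moving all three points.} Fix an orthonormal basis $e_1,\dots,e_n$ of $T_zM$. We apply Lemma \ref{var} three times with this basis:
\begin{itemize}
\item to $\gamma$ with weight $\alpha$, obtaining fields $E_i$ and functions $s_i(\eps)$;
\item to $\tilde\gamma$ with weight $1$, obtaining fields $\tilde E_i$ and functions $t_i(\eps)$;
\item to a minimizing geodesic from $z$ to $o$ with weight $0$, obtaining functions $r_i(\eps)$. If $z=o$, we take $r_i(\eps)=\eps$ instead.
\end{itemize}
With all derivatives taken at $\eps=0$, we have $\sum(s_i')^2=\sum(t_i')^2=\sum(r_i')^2=1$. Since $\alpha-1=40s$, $t\leq3s$ and $r<1$, we also have
\begin{equation}\label{second}
\sum_is_i''\leq cns,\qquad\sum_it_i''\leq3ns,\qquad r\sum_ir_i''\leq2n.
\end{equation}
Move $z$ to $\exp_z(\eps e_i)$, and move $x$ and $y$ as in Lemma \ref{var}. This shows that, for each $i$,
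\[
u\bigl(\exp_x(\eps\alpha E_i(s))\bigr)-u\bigl(\exp_y(\eps\tilde E_i(t))\bigr)-G\bigl(s_i(\eps),t_i(\eps),r_i(\eps)\bigr)
\]
has a local maximum at $\eps=0$. Differentiate twice and sum over $i$. By (\ref{trace}) and (\ref{grad}), the Hessians of $u$ are traced exactly over $(\nabla u)^\perp$, and therefore
\begin{align*}
\alpha^2\Delta^\perp u(x)-\Delta^\perp u(y)
\leq{}&\sum_i\Bigl(G_ss_i''+G_tt_i''+2(s+t)\bigl(rr_i''+(r_i')^2\bigr)\Bigr)\\
&+h''\sum_i(s_i'+t_i')^2\\
&+4\sum_i\Bigl(rr_i'(s_i'+t_i')+(s_i')^2+(t_i')^2\Bigr).
\end{align*}
The first line on the right is at most $cnA^2s$, by (\ref{second}) and because $0<G_s,G_t\leq cA^2$ and $s+t\leq4s$. The second is at most $cA^2s$, because $h''\leq96A^2s$ and $\sum(s_i'+t_i')^2\leq4$. The third is at most $4(2+1+1)=16$, by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{upper}
\alpha^2\Delta^\perp u(x)-\Delta^\perp u(y)\leq16+cnA^2s.
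\end{equation}
Comparing (\ref{lower}) with (\ref{upper}) and dividing by $(p-1)s>0$, we arrive at
\[
L\leq cA^2+\frac{cnA^2}{p-1}\leq cnA^3.
\]
This proves Lemma \ref{unit}. $\Box$

\begin{rem}
Each part of $G$ has one task. The term $(s+t)r^2$ confines $z$, and $2(s^2+t^2)$ keeps $z$ away from $x$ and $y$. Together they cost the constant $16$ in (\ref{upper}), which the concave term $-A\sigma^2$ of $h$ repays in (\ref{lower}). The cubic term of $h$ keeps $h$ increasing and confines $x$ and $y$.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{main}:} Put $f=|\nabla\log v|$, and fix $q\in B(o,R/2)$ with $f(q)>0$. Let
\[
\rho=\frac{R}{2(1+\sqrt\kappa R)},
\]
so that $\overline B(q,\rho)\subset B(o,R)$ and $\kappa\rho^2\leq1$. Let $q'$ maximize the continuous function $(\rho-d(q,\cdot))f$ on $\overline B(q,\rho)$, and set $\delta=\rho-d(q,q')$. Then $\rho f(q)\leq\delta f(q')$, and in particular $0<\delta\leq\rho$. On $\overline B(q',\delta/2)$ we have $\rho-d(q,\cdot)\geq\delta/2$, and hence $f\leq2f(q')$.

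In the metric $\tilde g=(4/\delta)^2g$ this ball has radius $2$, and $\Ric\geq-(n-1)\tilde g$. The function $v$ is still $p$-harmonic, and $|\nabla\log v|$ becomes $\delta f/4$. Lemma \ref{unit}, applied with center $q'$, gives $\delta f(q')\leq cnA^3$. Consequently
\[
f(q)\leq\frac{\delta f(q')}{\rho}\leq cnA^3\,\frac{1+\sqrt\kappa R}{R}.
\]
Since $A\leq4p/(p-1)$, the theorem holds with $C_{p,n}=c\,n\,(p/(p-1))^3$. $\Box$

\end{document}
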